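\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfS}{\mathsf{S}}

\title[Fourier interpolation by iterated Poisson summation]{Fourier interpolation from spheres\\ by iterated Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stoller's interpolation formula recovers a Schwartz function on $\R^d$, $d\geq 5$, from the values that it and its Fourier transform take on the centered spheres of radii $\sqrt1,\sqrt2,\sqrt3,\dots$. We give a short proof that uses only Fourier inversion, the Fourier transform of a Gaussian and Poisson summation on the line. The formula appears as a telescoping sum. The proof produces Stoller's kernels in closed form, bounds them by $O(n^{d/2-1})$ uniformly in space, and applies whenever the function and its Fourier transform are $O(|x|^{-d-\delta})$. In dimensions $2$, $3$ and $4$, the same argument reduces the problem to the known radial case.
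\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main result}
In this paper we give an elementary proof of the main theorem of Stoller \cite[Theorem 1]{Stoller}, with some improvements that come at no extra cost. Its companion for dimensions $2$, $3$ and $4$ is treated in \S\ref{sec:small}.

We write $S=S^{d-1}$ for the unit sphere, $d\zeta$ for its rotation-invariant probability measure and $\kappa_d=\pi^{d/2}/\Gamma(d/2)$ for half of its area. We call a continuous integrable function $f:\R^d\to\C$ \emph{admissible} if $|f(y)|+|\hat f(y)|\ll(1+|y|)^{-d-\delta}$ for some $\delta>0$. Every Schwartz function is admissible.

\begin{theorem}\label{thm:main}
Let $d\geq5$. The functions $A_n,\tilde A_n:\R^d\times S\to\C$ given by \eqref{eq:def-A} are smooth, and
\begin{equation}\label{eq:main}
f(x)=\sum_{n=1}^\infty\int_S A_n(x,\zeta)f(\sqrt n\zeta)\,d\zeta+\sum_{n=1}^\infty\int_S\tilde A_n(x,\zeta)\hat f(\sqrt n\zeta)\,d\zeta
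\end{equation}
for all admissible $f$ and all $x\in\R^d$. Both series converge absolutely and uniformly on $\R^d$. Moreover, the following holds.
\begin{enumerate}[(i)]
\item We have $|A_n(x,\zeta)|+|\tilde A_n(x,\zeta)|\leq60\,\kappa_d\,n^{d/2-1}$ for all $n$, $x$ and $\zeta$.
\item If $f$ is a Schwartz function, then all termwise partial derivatives of the two series converge uniformly on compact subsets of $\R^d$.
\item The functions $A_n,\tilde A_n$ are equal to those defined in \cite[\S3]{Stoller}.
\end{enumerate}
\end{theorem}

The formula and parts (i) and (ii) are proved in \S\ref{sec:harmonic} and \S\ref{sec:proof}. Part (iii) is checked in \S\ref{sec:poincare}. It is not needed for the formula, but it shows that we recover Stoller's statement exactly. No result of \cite{Stoller} is used.

\subsection{Context}\label{sec:context}
The first interpolation formula with the nodes $\sqrt n$ was found by Radchenko and Viazovska \cite{RV} on the real line. The work of Bondarenko, Radchenko and Seip \cite{BRS} extends it to radial functions in all dimensions.

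Stoller's proof of \eqref{eq:main} expands $f$ in spherical harmonics and regards the component of degree $m$ as a radial function in dimension $d+2m$. It solves each of these radial problems by a Poincar\'e-type series for $\Gamma(2)$ and a density argument. It then bounds the Fourier coefficients of these series in two ways, uniformly in the dimension, in order to sum over $m$. The outcome is the bound $O(n^{5d/4+1/8})$ for the kernels on compact subsets of $\R^d\setminus\{0\}$, with uniform convergence on such sets. A separate approximation argument extends the formula to decay exponents larger than $5d+9/2$. Our proof of \eqref{eq:main} stays in dimension $d$ and needs none of these steps.

Among later works, Ramos and Stoller \cite{RS} prove uniqueness theorems for perturbed spheres, again through the dimensions $d+2m$. Radchenko and Sun \cite{RSun} carry the Poincar\'e-type series over to radial functions in dimensions $3$ and $4$. Gerbelli-Gauthier and Venkatesh \cite{GV} derive an abstract form of the theorem of \cite{RV} from the vanishing of a cohomology group with coefficients in the oscillator representation. We know of no earlier proof of \eqref{eq:main} that avoids the reduction to radial functions.

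\subsection{Ideas}\label{sec:ideas}
\subsubsection{Repeated correction of the inversion formula}
By Poisson summation in the variable $|y|^2$, the formal sum $\mu=\sum_{k\in\Z}e^{2\pi ik|y|^2}dy$ is a measure carried by the spheres $\sqrt nS$. Replace $dy$ by $\mu$ in the inversion formula $f(x)=\int e^{2\pi ix\cdot y}\hat f(y)\,dy$. The result depends only on the values of $\hat f$ on the spheres. The error consists of the terms with $k\neq0$, and each of these can be rewritten as the integral of $f$ against an imaginary Gaussian. In those integrals we again replace $dy$ by $\mu$. The new errors are integrals of $\hat f$ against imaginary Gaussians, and we continue in this way. For $d\geq5$, the amplitudes of all the Gaussians that occur have a finite sum, so the process converges.

\subsubsection{Relation to earlier ideas}
Our Gaussians are indexed by words. As \S\ref{sec:poincare} shows, these correspond to the words in $\Gamma(2)$ over which Stoller sums, and our telescoping is the non-radial counterpart of the functional equation of his series. The view of an interpolation formula as a splitting of $\delta_x$ into two distributions, fixed respectively by multiplication with $e^{2\pi i|y|^2}$ and by its Fourier conjugate, is explicit in \cite{GV}. Alternating periodization with the inversion $t\mapsto-1/t$ is the method of Hedenmalm and Montes-Rodr\'iguez \cite{HM}. It was connected with radial Fourier uniqueness in $\R^4$, by means of imaginary Gaussians, in \cite{BHMRV}. The weight $1/(1-t^2)$ in Lemma \ref{lem:bounds} is the known invariant density of the map $t\mapsto-1/t\bmod2$, which underlies continued fractions with even partial quotients \cite{Schweiger,HM}. Our contribution is to run the iteration directly on integral kernels in $\R^d\times\R^d$, where a single estimate controls it.

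\subsection{Notation and preliminary facts}
We use the normalization $\hat f(\xi)=\mathcal Ff(\xi)=\int_{\R^d}f(y)e^{-2\pi iy\cdot\xi}dy$. If $f$ is admissible, then so is $\hat f$, and the inversion formula holds at every point. Let $\H$ be the upper half plane. For $\tau\neq0$ with $\imag\tau\geq0$, powers of $-i\tau$ are taken with the principal branch. For $\tau\in\H$ we have
\begin{equation}\label{eq:gauss}
\int_{\R^d}e^{\pi i\tau|y|^2}e^{2\pi iy\cdot\xi}\,dy=(-i\tau)^{-d/2}e^{-\pi i|\xi|^2/\tau}.
\end{equation}
Throughout, $d\geq2$, and integrals without a specified domain are over $\R^d$.

\section{Two facts from harmonic analysis}\label{sec:harmonic}
Both lemmas of this section are classical. The first is Fresnel's formula.

\begin{lemma}\label{lem:fresnel}
For admissible $g$, real $s\neq0$ and $v\in\R^d$, we have
\[
\int e^{\pi i(s|y|^2+2v\cdot y)}g(y)\,dy=(-is)^{-d/2}\int e^{-\pi i|y+v|^2/s}\,\hat g(y)\,dy.
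\]
\end{lemma}
\begin{proof}
For $s\in\H$, insert the inversion formula for $g$ on the left and use \eqref{eq:gauss}. Both exponentials have modulus at most $1$, so dominated convergence extends the identity to real $s\neq0$.
\end{proof}

The second is Poisson summation in $|y|^2$. Define a positive measure $\mu$ on $\R^d$ by
\begin{equation}\label{eq:mu}
\int g\,d\mu=\kappa_d\sum_{n=1}^\infty n^{d/2-1}\int_Sg(\sqrt n\zeta)\,d\zeta.
\end{equation}
The function $(1+|y|)^{-d-\delta}$ is $\mu$-integrable for every $\delta>0$.

\begin{lemma}\label{lem:poisson}
Let $g$ be continuous, with $|g(y)|\ll(1+|y|)^{-d-\delta}$ for some $\delta>0$. If $d=2$, assume that $g(0)=0$. Then
\[
\int g\,d\mu=\sum_{k\in\Z}\int e^{2\pi ik|y|^2}g(y)\,dy,
\]
provided that the series on the right converges absolutely.
\end{lemma}
\begin{proof}
Put $G(r)=\kappa_dr^{d/2-1}\int_Sg(\sqrt r\zeta)\,d\zeta$ for $r>0$ and $G(r)=0$ for $r\leq0$. Then $G$ is continuous on $\R$ and $|G(r)|\ll(1+|r|)^{-1-\delta/2}$. Hence $P(r)=\sum_{n\in\Z}G(r+n)$ is continuous and $1$-periodic. Polar coordinates give
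\[
\int_0^1P(r)e^{2\pi ikr}dr=\int_\R G(r)e^{2\pi ikr}dr=\int e^{2\pi ik|y|^2}g(y)\,dy.
\]
So the Fourier series of $P$ converges absolutely, and it therefore represents $P$ everywhere. Evaluate it at $r=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
A \emph{word} is a finite sequence $w=(k_1,\dots,k_j)$ of nonzero integers, and $|w|=j\geq0$ is its length. We write $\emptyset$ for the empty word and $wk$ for the word obtained by appending $k\neq0$ to $w$.

\begin{definition}\label{def:E}
To each word $w$ we attach the function
\[
E_w(x,y)=c_w\exp\big(\pi i(q_w|x|^2+2\lambda_w\,x\cdot y+t_w|y|^2)\big),\qquad x,y\in\R^d.
\]
The parameters $c_w\in\C$ and $q_w,\lambda_w,t_w\in\R$ start from $c_\emptyset=\lambda_\emptyset=1$ and $q_\emptyset=t_\emptyset=0$. With $s=t_w+2k$, they continue by
\begin{equation}\label{eq:recursion}
t_{wk}=-\frac1s,\quad\lambda_{wk}=(-1)^{|w|}\frac{\lambda_w}s,\quad q_{wk}=q_w-\frac{\lambda_w^2}s,\quad c_{wk}=-(-is)^{-d/2}c_w.
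\end{equation}
\end{definition}

If $|t_w|<1$, then $|s|\geq2-|t_w|>1$ and so $|t_{wk}|<1$. Thus the recursion is well defined, and for all words $w$,
\begin{equation}\label{eq:easy}
|t_w|<1,\qquad|\lambda_w|\leq1,\qquad|E_w(x,y)|=|c_w|=|\lambda_w|^{d/2}.
\end{equation}
For $d\geq5$, the kernels of Theorem \ref{thm:main} are
\begin{equation}\label{eq:def-A}
\begin{aligned}
A_n(x,\zeta)&=\kappa_dn^{d/2-1}\sum_{|w|\text{ odd}}E_w(x,\sqrt n\zeta),\\
\tilde A_n(x,\zeta)&=\kappa_dn^{d/2-1}\sum_{|w|\text{ even}}E_w(x,\sqrt n\zeta).
\end{aligned}
\end{equation}
The first part of the next lemma makes these series converge. The second is needed only to differentiate them.

\begin{lemma}\label{lem:bounds}
We have $\sum_w|\lambda_w|^{5/2}\leq60$, and $|q_w|\leq1$ for every word $w$.
\end{lemma}
\begin{proof}
Let $|t|<1$. Since $\frac2{s^2-1}=\frac1{s-1}-\frac1{s+1}$, the sum of $1/(s^2-1)$ over all $s\in t+2\Z$ telescopes to zero. That is,
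\[
\sum_{k\neq0}\frac1{(t+2k)^2-1}=\frac1{1-t^2}.
\]
Put $V_w=|\lambda_w|^{5/2}/(1-t_w^2)>0$. By \eqref{eq:recursion}, $V_{wk}=|\lambda_w|^{5/2}|s|^{-1/2}/(s^2-1)$ with $s=t_w+2k$. Therefore
\[
V_w-\sum_{k\neq0}V_{wk}=|\lambda_w|^{5/2}\sum_{k\neq0}\frac{1-|t_w+2k|^{-1/2}}{(t_w+2k)^2-1}\geq\frac{|\lambda_w|^{5/2}}{60},
\]
because all terms of the last sum are positive and the one with $k=2$ exceeds $(1-3^{-1/2})/24>1/60$. If we sum over all words of length at most $j$, the left side telescopes to a number less than $V_\emptyset=1$. Letting $j\to\infty$ proves the first claim.

For the second, \eqref{eq:recursion} and $|s|-1\geq1-|t_w|$ give
\[
|q_{wk}|+\frac{\lambda_{wk}^2}{1-|t_{wk}|}\leq|q_w|+\frac{\lambda_w^2}{|s|}+\frac{\lambda_w^2}{|s|(|s|-1)}=|q_w|+\frac{\lambda_w^2}{|s|-1}\leq|q_w|+\frac{\lambda_w^2}{1-|t_w|}.
\]
The last expression equals $1$ for the empty word, so it is at most $1$ for all words.
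\end{proof}

We now come to the identity behind \eqref{eq:main}. We state it for all $d\geq2$, so that it can be used again in \S\ref{sec:small}. For an admissible function $f$ and a fixed point $x\in\R^d$, put
\[
f_w=\begin{cases}\hat f&\text{if $|w|$ is even,}\\ f&\text{if $|w|$ is odd,}\end{cases}\qquad\quad I_w(f)=\int E_w(x,y)f_w(y)\,dy.
\]

\begin{proposition}\label{prop:telescope}
Let $f$ be admissible, with $f(0)=\hat f(0)=0$ if $d=2$. If $\sum_w|I_w(f)|<\infty$, then
\begin{equation}\label{eq:telescope}
f(x)=\sum_w\int E_w(x,y)f_w(y)\,d\mu(y).
\end{equation}
\end{proposition}
\begin{proof}
Let $k\neq0$, $s=t_w+2k$ and $\epsilon=(-1)^{|w|}$. Then $\widehat{f_w}(-\epsilon y)=f_{wk}(y)$. Lemma \ref{lem:fresnel} with $v=\lambda_wx$, followed by the substitution $y\mapsto-\epsilon y$, gives
\begin{equation}\label{eq:step}
\begin{aligned}
\int e^{2\pi ik|y|^2}E_w(x,y)f_w(y)\,dy&=c_w(-is)^{-d/2}e^{\pi iq_w|x|^2}\int e^{-\pi i|\lambda_wx-\epsilon y|^2/s}f_{wk}(y)\,dy\\
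&=-I_{wk}(f).
\end{aligned}
\end{equation}
For the second equality, expand the square and compare with \eqref{eq:recursion}. For $k=0$, the left side of \eqref{eq:step} is $I_w(f)$. These numbers are absolutely summable over $k$ by assumption, so Lemma \ref{lem:poisson} yields
\[
\int E_w(x,y)f_w(y)\,d\mu(y)=I_w(f)-\sum_{k\neq0}I_{wk}(f).
\]
Now sum over $w$. Every nonempty word can be written as $wk$ in exactly one way, so all terms on the right cancel except for $I_\emptyset(f)=\int e^{2\pi ix\cdot y}\hat f(y)\,dy=f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for part (iii)]
Since $d\geq5$, Lemma \ref{lem:bounds} and \eqref{eq:easy} give
\[
\sum_w|E_w(x,y)|=\sum_w|c_w|\leq\sum_w|\lambda_w|^{5/2}\leq60.
\]
This proves (i), and with it the absolute and uniform convergence of the series in \eqref{eq:main}. It also shows that $\sum_w|I_w(f)|\leq60(\|f\|_{L^1}+\|\hat f\|_{L^1})$, so \eqref{eq:telescope} holds. As $f$ and $\hat f$ are $\mu$-integrable, we may sum over the words of odd length, and over those of even length, under the integral sign. By \eqref{eq:mu} and \eqref{eq:def-A}, the result is \eqref{eq:main}.

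Finally, $|q_w|,|\lambda_w|,|t_w|\leq1$ implies
\[
|\partial_x^\alpha\partial_y^\beta E_w(x,y)|\ll_{d,\alpha,\beta}|c_w|\,(1+|x|+|y|)^{|\alpha|+|\beta|}.
\]
Hence the series \eqref{eq:def-A} may be differentiated termwise. The kernels are thus smooth, with $|\partial_x^\alpha A_n|+|\partial_x^\alpha\tilde A_n|\ll_{d,\alpha}n^{d/2-1}(|x|+\sqrt n)^{|\alpha|}$. This gives (ii).
\end{proof}

\section{Dimensions 2, 3 and 4}\label{sec:small}
Our method also yields \cite[Theorem 3]{Stoller}. Unlike the proof of Theorem \ref{thm:main}, this deduction relies on the radial theorem in small dimensions, as does Stoller's. That theorem comes from \cite{BRS}, and we quote it from \cite[Theorem A]{RS}.

By Whitney's theorem \cite{Whitney}, a smooth even function $\phi(r)$ is a smooth function of $r^2$. So if $\phi$ is an even Schwartz function on $\R$, then $\phi(|\cdot|)$ is a Schwartz function on every $\R^p$. We write its Fourier transform on $\R^p$ as $(\mathcal F_p\phi)(|\cdot|)$.

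\begin{proposition}[\cite{BRS,RS}]\label{prop:radial}
Let $p\in\{2,3,4\}$. There are even Schwartz functions $a_{p,n},\tilde a_{p,n}$ on $\R$, $n\geq0$, whose sup-norms grow at most polynomially in $n$, such that all even Schwartz functions $\phi$ satisfy
\[
\phi(r)=\sum_{n=0}^\infty\Big(a_{p,n}(r)\,\phi(\sqrt n)+\tilde a_{p,n}(r)\,\mathcal F_p\phi(\sqrt n)\Big),\qquad r\in\R.
\]
\end{proposition}

\begin{theorem}\label{thm:small}
Let $d\in\{2,3,4\}$. There exist smooth functions $A_n,\tilde A_n$ on $\R^d\times S$, $n\geq1$, and Schwartz functions $h_\alpha,\tilde h_\alpha$ on $\R^d$, $|\alpha|\leq1$, with the following property. For all Schwartz functions $f$ and all $x\in\R^d$, formula \eqref{eq:main} holds, with absolutely convergent series, once
\[
\sum_{|\alpha|\leq1}\Big(h_\alpha(x)\,\partial^\alpha f(0)+\tilde h_\alpha(x)\,\partial^\alpha\hat f(0)\Big)
\]
is added to its right side.
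\end{theorem}
\begin{proof}
Put $N=1$ and $U=\{1\}$ if $d\in\{3,4\}$. Put $N=2$ and $U=\{1,\sqrt2y_1,\sqrt2y_2\}$ if $d=2$. Then $d/2+N\geq5/2$, and $U$ is an $L^2(S)$-orthonormal basis of the polynomials of degree less than $N$. Following \cite[\S2]{Stoller}, for $u\in U$ of degree $m=m(u)$ we set
\[
L_uf(r)=r^{-m}\int_Sf(r\zeta)u(\zeta)\,d\zeta,\qquad\Pi f(y)=\sum_{u\in U}u(y)L_uf(|y|).
\]
The integral is a Schwartz function of $r\in\R$ of parity $(-1)^m$, and $m\leq1$. So $L_uf$ is an even Schwartz function, and its value at $0$ is $f(0)$ or $\partial_jf(0)/\sqrt2$. On each centered sphere, $\Pi$ is the orthogonal projection onto the spherical harmonics of degree less than $N$. We treat $\Pi f$ and $g=f-\Pi f$ separately.

It is classical that $\Pi$ commutes with $\mathcal F$ and that $\mathcal F(u\,\phi(|\cdot|))=i^{-m}u\,(\mathcal F_{d+2m}\phi)(|\cdot|)$; see \cite[Ch.~IV, Lemma 2.18 and Theorem 3.10]{SW}. Hence $\mathcal F_{d+2m}L_uf=i^mL_u\hat f$. Since $d+2m\leq4$, Proposition \ref{prop:radial} gives
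\begin{equation}\label{eq:low}
\Pi f(x)=\sum_{u\in U}u(x)\sum_{n=0}^\infty\Big(a_{d+2m,n}(|x|)L_uf(\sqrt n)+i^m\tilde a_{d+2m,n}(|x|)L_u\hat f(\sqrt n)\Big).
\end{equation}
The right side has the required shape, and its terms with $n=0$ define $h_\alpha$ and $\tilde h_\alpha$.

The Schwartz functions $g$ and $\hat g=\hat f-\Pi\hat f$ vanish at $0$. On each centered sphere they are orthogonal to all polynomials of degree less than $N$. So the integrals of $E_w(x,\cdot)g_w$ against $dy$ and against $\mu$ do not change if we replace $E_w$ by
\[
R_w(x,y)=c_we^{\pi i(q_w|x|^2+t_w|y|^2)}\Big(e^z-\sum_{0\leq j<N}\frac{z^j}{j!}\Big),\qquad z=2\pi i\lambda_w\,x\cdot y.
\]
The bracket is $z^N$ times an entire function of $z$ that is bounded by $1$ on $i\R$. As $d/2+N\geq5/2$, we get $|R_w|\leq|\lambda_w|^{5/2}(2\pi|x||y|)^N$. Likewise, each derivative of $R_w$ is $O(|\lambda_w|^{5/2})$ on compact sets, uniformly in $w$. By Lemma \ref{lem:bounds}, the sums $R=\sum_{|w|\text{ odd}}R_w$ and $\tilde R=\sum_{|w|\text{ even}}R_w$ are smooth and $O(|x|^N|y|^N)$, and $\sum_w|I_w(g)|<\infty$. Proposition \ref{prop:telescope} now gives
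\begin{equation}\label{eq:high}
g(x)=\int Rg\,d\mu+\int\tilde R\hat g\,d\mu=\int(R-\Pi R)f\,d\mu+\int(\tilde R-\Pi\tilde R)\hat f\,d\mu.
\end{equation}
Here $\Pi$ acts in the variable $y$. We could move it to the other factor because on each sphere it has the symmetric kernel $\sum_{u\in U}u(\zeta)u(\zeta')$. The same description shows that $(R-\Pi R)(x,\sqrt n\zeta)$ is smooth in $(x,\zeta)$ and $O(|x|^Nn^{N/2})$, and similarly for $\tilde R$. Adding \eqref{eq:low} and \eqref{eq:high} proves the theorem.
\end{proof}

\section{Comparison with the Poincar\'e-type series}\label{sec:poincare}
We return to $d\geq5$ and prove part (iii) of Theorem \ref{thm:main}. Modular transformations and spherical harmonics enter only because Stoller's definition is phrased in terms of them.

\subsection{Stoller's kernels}
Let $\sfA$ and $\sfS$ be the transformations $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$ of $\H$. The slash action in weight $p/2$ is the right action of $\langle\sfA,\sfS\rangle$ on functions on $\H$ given by
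\[
(\phi|\sfA)(\tau)=\phi(\tau+2),\qquad(\phi|\sfS)(\tau)=(-i\tau)^{-p/2}\phi(-1/\tau).
\]
The elements $\sfA$ and $\sfB=\sfS\sfA\sfS$ freely generate $\Gamma(2)/\{\pm1\}$. Let $\mathcal B$ consist of the reduced products of powers of $\sfA$ and $\sfB$ that begin with a nonzero power of $\sfB$, and let $\tilde{\mathcal B}=(\mathcal B\cup\{1\})\sfS$. For $p\geq5$ and $\phi_r(\tau)=e^{\pi ir^2\tau}$, Stoller defines $b_{p,n}(r)$ and $\tilde b_{p,n}(r)$ as the coefficients of $e^{\pi in\tau}$ in the $2$-periodic functions
\[
F_p(\cdot,r)=-\sum_{M\in\mathcal B}\phi_r|M,\qquad\tilde F_p(\cdot,r)=\sum_{M\in\tilde{\mathcal B}}\phi_r|M.
\]
Let $U_m$ be an $L^2(S)$-orthonormal basis of the homogeneous harmonic polynomials of degree $m$ on $\R^d$, and put $Z_m(x,y)=\sum_{u\in U_m}u(x)\overline{u(y)}$. The kernels of \cite[\S3]{Stoller} are
\begin{equation}\label{eq:stoller}
\sum_{m=0}^\infty b_{d+2m,n}(|x|)Z_m(x,\zeta/\sqrt n)\quad\text{and}\quad\sum_{m=0}^\infty i^m\tilde b_{d+2m,n}(|x|)Z_m(x,\zeta/\sqrt n).
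\end{equation}

\subsection{Proof of part (iii) of Theorem \ref{thm:main}}
We show that \eqref{eq:stoller} are the expansions of \eqref{eq:def-A} in spherical harmonics. Fix $x\in\R^d$ and $u\in U_m$. Put $p=d+2m$ and, for $\tau\in\H$,
\[
g_\tau(y)=u(y)e^{\pi i\tau|y|^2},\qquad J_w(\tau)=\int E_w(x,y)g_\tau(y)\,dy.
\]
Hecke's identity (\cite[Ch.~IV, Theorem 3.4]{SW}, after scaling and analytic continuation) states that $\mathcal F^{\pm1}g_\tau=i^{\mp m}(-i\tau)^{-p/2}g_{-1/\tau}$. In particular, $J_\emptyset=i^mu(x)\,\phi_{|x|}|\sfS$. If we choose $f$ in \eqref{eq:step} so that $f_{wk}=g_\tau$, we also obtain
\[
J_{wk}=-i^{\mp m}J_w|\sfA^k\sfS,
\]
with the upper sign for even $|w|$ and the lower sign for odd $|w|$. For $w=(k_1,\dots,k_j)$, put $M_w=\sfS\sfA^{k_1}\sfS\cdots\sfA^{k_j}\sfS$. By induction on $j$,
\[
J_w=\begin{cases}-u(x)\,\phi_{|x|}|M_w&\text{if $j$ is odd,}\\ i^mu(x)\,\phi_{|x|}|M_w&\text{if $j$ is even.}\end{cases}
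\]
Let $k$ range over all of $\Z$. As $w$ ranges over the words of odd length, the products $M_w\sfA^k=\sfB^{k_1}\sfA^{k_2}\cdots\sfB^{k_j}\sfA^k$ run exactly once through $\mathcal B$. As $w$ ranges over the words of even length, the products $M_w\sfA^k=\sfB^{k_1}\sfA^{k_2}\cdots\sfA^{k_j}\sfB^k\sfS$ run exactly once through $\tilde{\mathcal B}$.

We have $|J_w(\tau)|\leq|c_w|\|g_\tau\|_{L^1}$, and \eqref{eq:step} gives $|J_w(\tau+2k)|\leq|c_{wk}|\|\widehat{g_\tau}\|_{L^1}$ for $k\neq0$. So $\sum_{w,k}|J_w(\tau+2k)|<\infty$, and Lemma \ref{lem:poisson} gives $\int E_w(x,\cdot)g_\tau\,d\mu=\sum_{k\in\Z}(J_w|\sfA^k)(\tau)$. Summing over the words of each parity, we find
\begin{align*}
\sum_{n=1}^\infty e^{\pi in\tau}\int_SA_n(x,\zeta)u(\sqrt n\zeta)\,d\zeta&=u(x)F_p(\tau,|x|),\\
\sum_{n=1}^\infty e^{\pi in\tau}\int_S\tilde A_n(x,\zeta)u(\sqrt n\zeta)\,d\zeta&=i^mu(x)\tilde F_p(\tau,|x|).
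\end{align*}
Now compare the coefficients of $e^{\pi in\tau}$. The functions $\bar u$, for $u\in\bigcup_mU_m$, form an orthonormal basis of $L^2(S)$. We have shown that the coefficients of $A_n(x,\cdot)$ and $\tilde A_n(x,\cdot)$ along $\bar u$ are
\[
n^{-m/2}\,b_{d+2m,n}(|x|)\,u(x)\qquad\text{and}\qquad i^mn^{-m/2}\,\tilde b_{d+2m,n}(|x|)\,u(x).
\]
Their expansions in spherical harmonics are therefore the series \eqref{eq:stoller}. The expansion of a smooth function on $S$ converges to it uniformly, so these series equal $A_n(x,\zeta)$ and $\tilde A_n(x,\zeta)$ at every point. \qed

\end{document}
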